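\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tikz}

\newcommand{\bb}[1]{\ensuremath{\mathbf{#1}}}
\newcounter{thecase}
\newcommand{\case}[1]{\refstepcounter{thecase}%
  \paragraph*{\textnormal{\textit{Case \arabic{thecase}: #1}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{1-String CZ-Representation of Planar Graphs\\ Without Triangulating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Biedl and Derka that
4-connected planar graphs have 1-string CZ-representations on an
$n\times 2n$ grid. The proof is one induction with one way of cutting the
graph. It makes no use of connectivity, triangulations or separating
triangles. It therefore applies to all planar graphs, and since all its curves
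are L-shaped, it also re-proves the theorem of Gon\c{c}alves, Isenmann and
Pennarun on L-intersection graphs.
\end{abstract}

\section{Preliminaries}

In a \emph{string representation} of a graph, each vertex $v$ is drawn as a
curve $\bb{v}$; curves of adjacent vertices cross, and curves of non-adjacent
vertices are disjoint. It is a \emph{1-string} representation if no two curves
have more than one point in common.

Planar graphs have string representations by a 1976 result of Ehrlich, Even
and Tarjan~\cite{eet}, and Scheinerman~\cite{scheinerman} conjectured in 1984
that line segments suffice. Chalopin, Gon\c{c}alves and Ochem~\cite{cgo}
obtained 1-string representations, after which Chalopin and
Gon\c{c}alves~\cite{cg} settled the conjecture. For \emph{orthogonal} curves,
which are made of horizontal and vertical segments, Chaplick and
Ueckerdt~\cite{cu} achieved two bends per curve, but with double crossings.

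In 2014, Biedl and Derka~\cite{bd-cz} obtained single crossings and two bends
together for 4-connected planar graphs, with only one vertical segment per
curve. They call this a \emph{1-string CZ-representation}. Their proof is an
induction with five cases that descends from Whitney's work on Hamiltonian
cycles~\cite{whitney}. With further two-bend shapes, they later handled all
planar graphs~\cite{bd-vpg}.

The simplest earlier proof that we know of is due to Gon\c{c}alves, Isenmann
and Pennarun~\cite{gip}, who showed that L-shapes suffice for all planar
graphs. They pass to a triangulation and consider triangulated disks that have
no separating triangle and are bounded by two induced paths. A decomposition
lemma shows that one of three operations applies to any such disk, and each
operation is then realized geometrically. Separating triangles are dealt with
by reserving an ``anchor'' for every face.

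\paragraph*{Our results:}
We give a simpler proof of the following statement.

\begin{theorem}
\label{thm:main}
Every planar graph, and in particular every $4$-connected one, has a 1-string
CZ-representation. All curves can be chosen to be L-shaped.
\end{theorem}

For a graph with $n$ vertices, the segments lie on at most $n$ vertical and
$n$ horizontal lines, and stretching the axes makes these consecutive grid
lines. Measured as in~\cite{bd-cz}, the grid thus has size $n\times n$, which
is within the bound $n\times 2n$ given there.

Theorem~\ref{thm:main} is known from~\cite{gip}; our contribution is the
proof. We borrow from~\cite{gip} the placement of the boundary vertices, and
the idea of trading vertical boundary curves for the horizontal curves of
their neighbours. Omitting edges between boundary vertices, and supplying such
an edge later by bending a curve, follows~\cite{cgo,bd-cz,bd-vpg}. Cutting
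along a curve that meets a drawing only in vertices is a standard device
(see e.g.~\cite{st}). What differs is the decomposition. We cut along one
shortest curve of a suitable kind, and the only condition that the induction
has to maintain follows at once from minimality. So there is no choice among
operations to justify, and no preprocessing or postprocessing of the graph.

\section{CZ-Representation of Planar Graphs}
\label{sec:def}

All graphs are finite and simple. Two orthogonal curves \emph{cross} at a
point if it is interior to a horizontal segment of one and to a vertical
segment of the other.

\begin{definition}[CZ-representation~\cite{bd-cz}]
A \emph{1-string CZ-representation} is a 1-string representation by orthogonal
curves, each with at most two bends and at most one vertical segment.
\end{definition}

An \emph{L-curve} consists of two segments that leave a common endpoint, one
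upwards and one rightwards. In intermediate steps we also use unbounded
curves. The \emph{horizontals} and \emph{verticals} of a representation are
the maximal horizontal and vertical parts of its curves, bounded or not. To
\emph{stretch} a representation is to apply a map $(x,y)\mapsto(f(x),g(y))$,
where $f$ and $g$ are increasing bijections of $\mathbb{R}$. This changes
neither shapes nor crossings.

The induction concerns graphs with some vertices fixed on the boundary of a
disk.

\begin{definition}[Framed graph]
A \emph{framed graph} $(G;b;a_1,\dots,a_p)$, where $p\geq 1$, is a graph $G$
with distinct vertices $b,a_1,\dots,a_p$, its \emph{terminals}, such that:
\begin{enumerate}
\item $G$ has a planar drawing in a closed disk with $b,a_1,\dots,a_p$ on the
  boundary in this cyclic order (in either direction).
\item No two of $a_1,\dots,a_p$ are adjacent.
\end{enumerate}
The remaining vertices are called \emph{inner}.
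\end{definition}

The graph need not be connected, and $b$ may be adjacent to any of the $a_i$.
We take all drawings to be polygonal. By pushing a drawing slightly inwards,
we can always arrange that it touches the boundary only at the terminals.

\begin{definition}[Ray representation]
A \emph{ray representation} of a framed graph $(G;b;a_1,\dots,a_p)$ is a
1-string representation of $G$ such that:
\begin{enumerate}
\item The curve of every inner vertex is an L-curve.
\item The curves $\bb{a_1},\dots,\bb{a_p}$ are downward vertical rays, in this
  order from left to right, and $\bb{a_p}$ is strictly to the right of all
  other verticals.
\item The curve $\bb{b}$ is a horizontal line strictly above all other
  horizontals.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:ray}
Every framed graph has a ray representation.
\end{lemma}

We prove the lemma in Section~\ref{sec:proof}. The theorem is an immediate
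consequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw the graph in the interior of a disk, and add two isolated vertices $b$
and $a_1$ on the boundary. Apply Lemma~\ref{lem:ray} and discard $\bb{b}$ and
$\bb{a_1}$. What remains is a 1-string representation by L-curves.
\end{proof}

\section{Ray Representations}
\label{sec:proof}

We prove Lemma~\ref{lem:ray} by induction on the number of vertices. If $b$
and $a_1$ are the only vertices, let the ray $\bb{a_1}$ start above the line
$\bb{b}$ if they are adjacent, and below it otherwise. For larger graphs,
Case~\ref{case:one} reduces $p=1$ to $p=2$ on the same vertex set, and
Case~\ref{case:cut} reduces $p\geq2$ to graphs with fewer vertices.

\case{$p=1$.}
\label{case:one}
The two terminals divide the boundary into two arcs. Set aside the edge
$(b,a_1)$ if it exists, so that every edge has an inner endpoint. Walk from
one arc through the interior of the disk towards an inner vertex; on reaching
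an edge, continue alongside it to an inner endpoint. Drag the first vertex $v$
that is reached back along this route to the boundary, and put $(b,a_1)$ back
along the other arc. Let $G'$ be $G$ without the edge $(v,a_1)$, if there is
one.

Then $(G';b;v,a_1)$ is a framed graph, and Case~\ref{case:cut} gives it a ray
representation. Below all horizontals there are only the rays $\bb{v}$ and
$\bb{a_1}$. Bend $\bb{v}$ rightwards there, and end it just after $\bb{a_1}$
if $(v,a_1)$ is an edge of $G$ and just before $\bb{a_1}$ otherwise. Now
$\bb{v}$ is an L-curve, and we have a ray representation of $(G;b;a_1)$.

\case{$p\geq 2$.}
\label{case:cut}
Let $N$ be the set of inner vertices that have a neighbour among
$a_1,\dots,a_{p-1}$, and fix a point $c$ on the boundary arc between the
consecutive terminals $a_{p-1}$ and $a_p$. A \emph{cut} is a simple curve from
$b$ to $c$ through the interior of the disk that meets the drawing only in $b$
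and in vertices of $N$. See Figure~\ref{fig:cut}.

\begin{observation}
\label{obs:cut}
There is a cut $\gamma$ on which no two non-consecutive vertices are adjacent.
\end{observation}

\begin{proof}
Travel from $b$ to $c$ just inside the boundary, passing $a_1,\dots,a_{p-1}$.
Whenever an edge $(a_i,w)$ is in the way, go alongside it to $w$, pass through
$w$, and return on its other side. Here $w\in N\cup\{b\}$, because
$a_1,\dots,a_p$ are pairwise non-adjacent. Erasing loops from this route
gives a cut.

Let $\gamma$ be a cut with the fewest vertices. If an edge joined two
non-consecutive vertices of $\gamma$, then a shortcut alongside that edge
would give a cut with fewer.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8,font=\small]
  \draw[gray] (0,0) rectangle (6,3.6);
  \draw[dashed,thick] (0,2) -- (3.2,2) .. controls (4.5,2) and (4.9,1.4) .. (4.9,0);
  \draw[thick] (1.7,0) -- (1.7,2);
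  \draw[thick] (3.2,0) -- (3.2,2);
  \foreach \x/\k in {0.7/1,1.7/2,3.2/3,4.2/4,5.5/5}
    {\fill (\x,0) circle (2pt); \node[below] at (\x,0) {$a_{\k}$};}
  \foreach \x in {0,1.7,3.2} {\fill (\x,2) circle (2pt);}
  \node[left] at (0,2) {$b$};
  \node[above] at (1.7,2) {$u_1$};
  \node[above] at (3.2,2) {$u_2$};
  \node[below] at (4.9,0) {$c$};
  \node at (4.85,1.6) {$\gamma$};
  \node at (0.85,1) {$G_0$};
  \node at (2.45,1) {$G_1$};
  \node at (3.95,1) {$G_2$};
  \node at (4.6,2.8) {$H$};
  \begin{scope}[xshift=7.2cm]
    \filldraw[gray,fill opacity=.15] (0.2,1.9) rectangle (1.9,3.6);
    \filldraw[gray,fill opacity=.15] (1.45,1.3) rectangle (3.5,2.5);
    \filldraw[gray,fill opacity=.15] (3.05,0.8) rectangle (4.7,1.8);
    \filldraw[gray,fill opacity=.15] (5.2,0.6) rectangle (6.8,3.6);
    \draw[thick] (0,3.4) -- (7,3.4);
    \draw[thick] (1.2,3.0) -- (1.2,2.3) -- (5.9,2.3);
    \draw[thick] (2.8,2.05) -- (2.8,1.6) -- (6.2,1.6);
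    \foreach \x/\h/\k in {0.7/2.3/1,1.7/3.1/2,3.3/2.1/3,4.5/1.35/4,6.6/3.55/5}
      {\draw[thick] (\x,0) -- (\x,\h); \node[below] at (\x,0) {$\bb{a_{\k}}$};}
    \node[below] at (3.6,3.4) {$\bb{b}$};
    \node[above] at (4.3,2.25) {$\bb{u_1}$};
    \node[above] at (5.8,1.55) {$\bb{u_2}$};
    \node at (0.65,2.85) {$G_0$};
    \node at (2.3,1.75) {$G_1$};
    \node at (3.9,1.17) {$G_2$};
    \node at (5.9,1.05) {$H$};
  \end{scope}
\end{tikzpicture}
\caption{Case~\ref{case:cut} with $p=5$ and $s=2$. (Left) The cut and the
spokes. (Right) Merging the representations, not to scale: for $t\geq1$, that
of $G_t$ is squeezed into a thin strip around the horizontal of $\bb{u_t}$.}
\label{fig:cut}
\end{figure}

\medskip\noindent\emph{Splitting the graph.}
Let $b=u_0,u_1,\dots,u_s$ be the vertices on $\gamma$ in order; possibly
$s=0$. Redraw every edge of the form $(u_t,u_{t+1})$ along $\gamma$. The cut
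divides the disk into a \emph{near side}, which contains $a_1,\dots,a_{p-1}$,
and a \emph{far side}, which contains $a_p$.

For $1\leq t\leq s$ we have $u_t\in N$, so we can choose an edge
$(u_t,a_{r_t})$ with $r_t\leq p-1$; call it a \emph{spoke}. Set $r_0:=1$ and
$r_{s+1}:=p-1$. The spokes lie on the near side and do not cross. Hence
$r_0\leq r_1\leq\dots\leq r_{s+1}$, and the spokes divide the near side into
$s+1$ closed disks. Let $G_0,\dots,G_s$ be the subgraphs drawn in these disks,
in order from $b$ to $c$. Let $H$ be the subgraph drawn in the closed far
side, without the edges along $\gamma$, and with the edge $(a_p,b)$ added
along the boundary if it is missing. Then
\[
 (G_t;\,u_t;\,a_{r_t},\dots,a_{r_{t+1}})\quad\text{for $0\leq t\leq s$},
 \qquad\text{and}\qquad
 (H;\,a_p;\,u_s,\dots,u_0)
\]
are framed graphs, the last one by Observation~\ref{obs:cut}. Note that for
$t<s$ we regard $u_{t+1}$ as an \emph{inner} vertex of $G_t$. No $G_t$
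contains $a_p$, and $H$ does not contain $a_1$, so all of them have ray
representations by induction.

\medskip\noindent\emph{Merging the near side.}
We attach each $G_t$ at the crossing that represents the spoke at $u_t$.

\begin{observation}
\label{obs:near}
For $0\leq t\leq s$, the graph $G_0\cup\dots\cup G_t$ has a 1-string
representation $\Gamma_t$ such that:
\begin{enumerate}
\item[(a)] $\bb{a_1},\dots,\bb{a_{r_{t+1}}}$ are downward rays, in this order
  from left to right, and the last one is strictly to the right of all other
  verticals.
\item[(b)] $\bb{u_0}$ is a horizontal line strictly above all other
  horizontals. The remaining curves are L-curves, except that the horizontals
  of $\bb{u_1},\dots,\bb{u_t}$ are unbounded to the right.
\item[(c)] The horizontals of $\bb{u_0},\dots,\bb{u_t}$, followed by that of
  $\bb{u_{t+1}}$ if $t<s$, appear in this order from top to bottom.
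\end{enumerate}
\end{observation}

\begin{proof}
Take the ray representation of $G_0$ as $\Gamma_0$. For $t\geq1$, write
$u:=u_t$ and $a:=a_{r_t}$. The graph $G_t$ shares with
$G_0\cup\dots\cup G_{t-1}$ only the spoke $(u,a)$ and its endpoints. Let
$(x,y)$ be the crossing of $\bb{u}$ and $\bb{a}$ in $\Gamma_{t-1}$. By (a),
all verticals other than $\bb{a}$ are to the left of $\bb{a}$, and so all
horizontals start to the left of $\bb{a}$. Thus for small $\varepsilon>0$ the
half-strip
\[
 S=[x-\varepsilon,\infty)\times[y-\varepsilon,y+\varepsilon]
\]
is met only by $\bb{a}$ and the horizontal of $\bb{u}$. Prolong the latter to
infinity on the right.

Stretch the ray representation of $G_t$ so that its copies of $\bb{u}$ and
$\bb{a}$ cross at $(x,y)$, its L-curves and the upper ends of its rays lie in
$S$, and its rays other than $\bb{a}$ are to the right of all bounded segments
of $\Gamma_{t-1}$. This can be done because $\bb{a}$ is its leftmost ray and
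$S$ is unbounded to the right. Obtain $\Gamma_t$ by adding all its curves,
except for these two copies, to $\Gamma_{t-1}$.

Inside $S$, the new curves meet $\bb{u}$ and $\bb{a}$ exactly as they met the
copies. (It does not matter how far $\bb{a}$ extends above $\bb{u}$, since no
new horizontal is there.) Outside $S$, the new curves consist only of downward
rays. These run below $\bb{u_0},\dots,\bb{u_t}$ and to the right of all other
old curves, so they meet nothing. Hence $\Gamma_t$ represents
$G_0\cup\dots\cup G_t$.

Property (a) follows from the order of the verticals in the representation of
$G_t$. Properties (b) and (c) hold because all new horizontals, including that
of $\bb{u_{t+1}}$, are below that of $\bb{u_t}$.
\end{proof}

\medskip\noindent\emph{Adding the far side.}
Sufficiently far to the right, $\Gamma_s$ consists only of the horizontals of
$\bb{u_0},\dots,\bb{u_s}$, from top to bottom. Reflect the ray representation
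of $H$ in the line $y=x$. L-curves remain L-curves, and $\bb{a_p}$ becomes a
vertical line to the right of all other verticals. The curves
$\bb{u_0},\dots,\bb{u_s}$ become leftward rays, also from top to bottom, with
$\bb{u_0}$ above all other horizontals.

Stretch this representation so that its rays have the same heights as their
counterparts in $\Gamma_s$, and so that some vertical line $\ell$ has all
verticals and endpoints of $\Gamma_s$ on its left and all those for $H$ on its
right. Use $\Gamma_s$ to the left of $\ell$ and the representation of $H$ to
the right of $\ell$. The two parts of each $\bb{u_t}$ join up, and for
$t\geq1$ they form an L-curve. No crossing is gained or lost, and $H$ has no
edge in common with any $G_t$. So this is a 1-string representation of $G$
together with the edge $(a_p,b)$, in which $\bb{b}=\bb{u_0}$ is the topmost
horizontal and $\bb{a_p}$ is the rightmost vertical.

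Since $\bb{b}$ already crosses $\bb{a_p}$, we can prolong it to a full line
without meeting anything else. Finally, turn $\bb{a_p}$ into a downward ray by
cutting it just above $\bb{b}$ if $(a_p,b)$ is an edge of $G$, and just below
$\bb{b}$ otherwise. All its other crossings are lower and are kept. The result
is a ray representation of $(G;b;a_1,\dots,a_p)$, and the proof of
Lemma~\ref{lem:ray} is complete.\qed

\section{Conclusions and Outlook}

We obtained the CZ-representations of Biedl and Derka from an induction that
asks only for an independent set and one more vertex on the boundary of a
disk. The reason that so little suffices is the double role of $u_{t+1}$. In
$G_t$ it is an ordinary inner vertex, about which the induction promises
nothing. But its spoke forces its horizontal past the rightmost vertical, and
from there it is free to continue into $G_{t+1}$ and $H$.

Middendorf and Pfeiffer~\cite{mp} proved that every intersection graph of
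L-curves is an intersection graph of line segments. As in~\cite{gip},
Theorem~\ref{thm:main} therefore implies Scheinerman's conjecture, whose proof
is shortened accordingly.

Our proof is constructive, but we have made no attempt to optimize its running
time. Can the cuts for all levels of the recursion be found in linear time in
total?

\end{document}
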